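\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\ii{\mathrm i}
\newcommand\hM{\widehat M}
\newcommand\hpsi{\widehat\psi}
\newcommand\bR{\overline R}
\newcommand\kmin{k_{\min}}
\newcommand\cK{\mathcal K}
\newcommand\eps{\epsilon}

\title[QuickSort from the best case to the worst case]
{QuickSort: Exact asymptotics for the number of comparisons, from the best case to the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, to within a factor $1+o(1)$, the probability that {\tt QuickSort} makes exactly $k$ comparisons on $n$ keys. The result holds whenever $k$ is many standard deviations from the mean and its distance from the best and worst cases tends to infinity, however slowly. It thus covers quadratic running time and nearly perfect balance, and it gives both tail probabilities to the same accuracy. The large deviation theorems of McDiarmid and Hayward (1996) and Fill and Hung (2019) estimate the logarithms of the tail probabilities, for deviations $O(n\log n)$ above the mean and $O(n\log\log n)$ below it.

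We also prove that the distribution is strictly log-concave outside a window of width $O(n)$ about the mean, apart from a bounded number of values at each end.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords:} {\tt QuickSort}, large deviations, local limit theorems, moment generating functions, delay differential equations, log-concavity}

\section{Introduction}

Write $X_n$ for the number of comparisons made by {\tt QuickSort} on $n$ distinct keys with uniformly random pivots. Thus $X_0=0$ and
\begin{equation}\label{rec}
X_n\overset{\mathcal L}{=}X_{U_n-1}+X^*_{n-U_n}+n-1,\qquad n\ge1,
\end{equation}
with $U_n$ uniform on $\{1,\dots,n\}$, with $X_j^*$ a copy of $X_j$, and with all variables on the right independent. The mean is $\mu_n=2(n+1)H_n-4n$, where $H_n$ is the $n$th harmonic number. The worst case is $\binom n2$, and the best case is $\kmin=\kmin(n)=n\log_2n+O(n)$.

R\'egnier \cite{Reg} and R\"osler \cite{Ros} showed that $Z_n:=(X_n-\mu_n)/n$ converges in law to a variable $Z$. Its moment generating function (mgf) $\psi$ is finite everywhere \cite{Ros}, and it has a smooth positive density $f$ \cite{FJ00}. The tails of $Z$ were analyzed formally by Knessl and Szpankowski \cite{KS}, and bounded rigorously by Janson \cite{Jan} and by Fill and Hung \cite{FHa,FH}.

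Our subject is finite $n$: how likely is a run with a given cost? With $\Gamma:=(2-\frac1{\ln2})^{-1}$, the variable $Z_n$ ranges from about $-\Gamma^{-1}\ln n$ to about $n/2$. The following theorem collects the closest earlier results.

\begin{theorem}[\cite{BFR}; \cite{MH}; \cite{FH}, Thms.~3.3--3.4]\label{T:old}
\ \\
{\rm(a)} For some $c>0$, uniformly in $k$,
\[
\PP(X_n=k)=n^{-1}f\big((k-\mu_n)/n\big)+O(n^{-1-c}).
\]
{\rm(b)} If $\mu_n/(n\ln n)<x\le\mu_n/n$, then
\[
\PP(Z_n>x)=\exp\{-x[\ln x+O(\log\log\log n)]\}.
\]
{\rm(c)} Fix $\eps>0$. If $2\le x\le(\frac12-\eps)\ln n/\ln\ln n$, then
\[
\PP(Z_n>x)=\exp[-x\ln x-x\ln\ln x+O(x)].
\]
If $2\le x\le(\Gamma^{-1}-\eps)\ln\ln n$, then
\[
\exp\big[-e^{\Gamma x+\ln\ln x+O(1)}\big]\le\PP(Z_n\le-x)\le\exp\big[-e^{\Gamma x+O(1)}\big].
\]
\end{theorem}

Fill and Hung observe that their Chernoff bounds remain valid for larger deviations, but that at the worst case the resulting exponent is too small by a factor of~$2$. We give asymptotic equivalents throughout both tails.

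For the right tail, given $\theta>0$ let
\[
a_j:=\frac{2e^{\theta(j-1)}}{j},\qquad p_j:=\frac{a_j}{1+a_j},\qquad q_j:=1-p_j,\qquad \delta_j:=-2\theta(\ln p_j+q_j),
\]
and
\[
\hM_n(\theta):=\theta p_n\prod_{j=1}^n(1+a_j)e^{\delta_j},\qquad
\sigma^2:=\sum_{j=1}^n(j-1)^2p_jq_j .
\]
For the left tail, given $y\in\mathbb R$ and $\beta>0$ let
\begin{equation}\label{Gdef}
G(y,\beta):=\sum_{n\ge0}e^{y(n+1)}\,\EE e^{-\beta(X_n+2n)},\qquad
\Lambda(y,\beta):=\lim_{j\to\infty}\frac{\ln G(y+j\beta,\beta)}{2^j}.
\end{equation}
Subscripts on $\Lambda$ denote partial derivatives. Our main theorem concerns arbitrary integer sequences $k=k(n)$.

\begin{theorem}\label{T:main}
{\rm(a)} There is a constant $C_*\in(0,\infty)$ with the following property. Suppose that $(k-\mu_n)/n\to\infty$ and $\binom n2-k\to\infty$. For large $n$ the equation
\begin{equation}\label{saddleR}
\sum_{j=1}^n\big[(j-1)p_j-2\ln p_j\big]=k
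\end{equation}
has a solution $\theta>0$, and for any such solution
\[
\PP(X_n=k)\sim\frac{C_*\,\hM_n(\theta)\,e^{-\theta k}}{\sqrt{2\pi}\,\sigma},
\qquad
\PP(X_n\ge k)\sim\frac{\PP(X_n=k)}{\theta}.
\]

{\rm(b)} The limit $\Lambda$ exists, is real-analytic, and has positive definite Hessian. Suppose that $(\mu_n-k)/n\to\infty$ and $k-\kmin\to\infty$. For large $n$ the equations
\begin{equation}\label{saddleL}
\Lambda_y(y,\beta)=n+1,\qquad -\Lambda_\beta(y,\beta)=k+2n
\end{equation}
have a unique solution, and
\begin{align*}
\PP(X_n=k)&\sim\frac{2n}{\pi\sqrt{\det\nabla^2\Lambda(y,\beta)}}\,
\exp\big[\Lambda(y,\beta)-y(n+1)+\beta(k+2n)\big],\\
\PP(X_n\le k)&\sim\frac{\PP(X_n=k)}{1-e^{-\beta}}.
\end{align*}

{\rm(c)} There is a constant $C$ such that, for every $n$,
\begin{equation}\label{logconc}
\PP(X_n=k)^2>\PP(X_n=k-1)\,\PP(X_n=k+1)
\end{equation}
whenever $\kmin+C\le k\le\mu_n-Cn$ or $\mu_n+Cn\le k\le\binom n2-C$.
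\end{theorem}

\begin{remark}
(a) When $k-\mu_n=O(n)$, Theorem~\ref{T:old}(a) gives an asymptotic equivalent for $\PP(X_n=k)$. The top of the support is elementary. A first pivot that is not extreme leaves the cost at least $n-2$ below the worst case, so
\[
\PP\big(X_n=\tbinom n2-j\big)=\tfrac2n\,\PP\big(X_{n-1}=\tbinom{n-1}2-j\big),\qquad n\ge j+3.
\]
The only case that we leave untreated is therefore $k-\kmin=O(1)$.

(b) By the same recursion, for $n\ge4$ the three largest values of $X_n$ have probabilities in the ratio $3:1:2$. Hence some values at the top must be excluded from \eqref{logconc}.

(c) The right-tail formula is explicit except for the single constant $C_*$, which is expressed through $\psi$ in Proposition~\ref{P:mgf}. We do not have a closed form for $\Lambda$. It does not depend on $n$, satisfies $\Lambda(y+\beta,\beta)=2\Lambda(y,\beta)$, and is given by the geometrically convergent series \eqref{series}.
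\end{remark}

Both proofs use the classical combination of exponential tilting and Fourier inversion. The difficulty is uniformity: the tilt ranges from order $1/n$, where $X_n$ is governed by its limit law, to values at which the discrete structure dominates. Section~\ref{S:prelim} contains preliminaries. We prove part~(a) of Theorem~\ref{T:main} in Section~\ref{S:right} and part~(b) in Section~\ref{S:left}. In each case we also prove \eqref{logconc} for large $n$. This yields part~(c), because counterexamples with $C\to\infty$ would contain a subsequence satisfying the hypotheses of (a) or (b). Section~\ref{S:LD} gives consequences in closed form.

We end the introduction with a question that our methods do not reach.

{\bf Open Problem.} Does \eqref{logconc} hold, for large $n$, also when $k-\mu_n=O(n)$? A positive answer would show that $f$ is log-concave, as asked by Fill and Janson \cite{FJ00}.

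\section{Preliminaries}\label{S:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. Put $M_n(\theta):=\EE e^{\theta X_n}$. We often use $\mu_n=2(n+1)\ln(n+1)+O(n)$, and we need three published bounds:
\begin{align}
1\le e^{-\theta\mu_n}M_n(\theta)&\le\psi(\theta(n+1)), &&\theta\in\mathbb R,\label{major}\\
\psi(t)&\le\exp\Big[\int_1^t\frac{2e^s}{s}\,ds-t^2+Ct\Big], &&t\ge1,\label{FHbound}\\
\psi(-t)&\le\exp\big[\Gamma^{-1}t\ln t+Ct+1\big], &&t>0.\label{Jbound}
\end{align}
The first inequality in \eqref{major} is Jensen's. The others are \cite[Theorem~7.1]{FJ02}, \cite[Proposition~2.1]{FH} and \cite[Lemma~5.1]{Jan}. By \eqref{major}, the mgf of $Z_n$ converges to $\psi$ locally uniformly.

Let $\PP_\theta$ denote the law tilted by $e^{\theta X_n}$, and let $\phi_n:=M_n(\theta+\ii\xi)/M_n(\theta)$ be its characteristic function. By \eqref{rec},
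\begin{equation}\label{phirec}
\phi_n=e^{\ii\xi(n-1)}\sum_{0\le i\le(n-1)/2}P_n(i)\,\phi_i\,\phi_{n-1-i},
\qquad P_n(i):=\frac{a_nM_iM_{n-1-i}}{M_n}.
\end{equation}
Here and below, a term with $i=(n-1)/2$ is to be halved. Then $P_n$ is the tilted law of the size of the smaller sublist.

The next lemma gains smoothness from many subproblems of one size, an idea used in \cite{BFR}. For the decay of the characteristic function of $Z$, see \cite{FJ00,Zac}.

\begin{lemma}\label{L:decay}
Let $|\xi|\le\pi$.

{\rm(a)} For each $A$ there is $c>0$ such that $|\phi_n|\le\exp[-c\min(n^2\xi^2,n|\xi|)]$ whenever $n\ge3$ and $|\theta|n\le A$.

{\rm(b)} If $0<|\theta|\le1$ and $n\ge1/|\theta|$, then $|\phi_n|\le Ce^{-c|\xi/\theta|}$.
\end{lemma}

\begin{proof}
(a) Fix $A'$, and first let $3\le j\le n$ with $j|\xi|\le A'$. With primes denoting an independent copy,
$1-|\phi_j|^2=\EE_\theta[1-\cos\xi(X_j-X_j')]$.
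For large $j$ the event $1/A'\le|Z_j-Z'_j|\le2/A'$ has tilted probability at least $c$, by \eqref{major}, weak convergence and $f>0$. For bounded $j$ the same holds for the event $|X_j-X'_j|=1$, since $\binom j2$ and $\binom j2-1$ are possible values. Hence $|\phi_j|\le\exp(-cj^2\xi^2)$, with $c=c(A,A')$.

Let $r:=\lceil10/|\xi|\rceil$. By \eqref{major} we have $P_j(i)\le C/j$, so there is $B\ge3$ with $\sum_{i<r}P_j(i)\le\frac12$ for $Br<j\le n$. The first paragraph gives $|\phi_j|\le e^{-2c_1}$ for $r\le j\le\min(Br,n)$. Choose $c_2>0$ with $c_2(B+1)\le c_1$ and $e^{-c_1}+e^{c_2}\le2$. Then
\[
|\phi_j|\le\exp[-c_1-c_2(j+1)/r],\qquad r\le j\le n,
\]
by induction. Indeed, for $j>Br$ the product $|\phi_i\phi_{j-1-i}|$ is at most this bound times $e^{-c_1}$ if $i\ge r$, and times $e^{c_2}$ if $i<r$. This proves (a).

(b) For $n\le8/|\theta|$ apply (a); the case $n\le2$ is trivial. For larger $n$ use induction, since $|\phi_n|\le\max_{(n-1)/2\le j<n}|\phi_j|$.
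\end{proof}

\section{Proof of the main Theorem~\ref{T:main}: the right tail}\label{S:right}

\subsection{Asymptotics for the mgf of $X_n$}

With $\gamma$ denoting Euler's constant, set
\[
\hpsi(t):=t\exp\Big[2\int_0^t\frac{e^s-1}{s}\,ds-t^2-(2\ln2+2\gamma-1)t\Big].
\]

\begin{proposition}\label{P:mgf}
The limit $C_*:=\lim_{t\to\infty}\psi(t)/\hpsi(t)$ exists in $(0,\infty)$, and
\[
R_n:=M_n(\theta)/\hM_n(\theta)\to C_*
\]
whenever $\theta\downarrow0$ and $\theta n\to\infty$, with no other relation between $\theta$ and $n$.
\end{proposition}

\begin{remark}
The first assertion is the mgf asymptotics predicted in \cite{KS}. The second reflects the following picture. Under $\PP_\theta$, follow the larger sublist at every step. The sizes visited resemble a random set containing each $j$ independently with probability $p_j$. The factors $e^{\delta_j}$ account for the cost of the smaller sublists.
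\end{remark}

First let $\theta\to0$ with $t=\theta n$ in a compact subset of $(0,\infty)$. Then $p_n\sim2e^t/n$, and
\begin{align*}
\prod_{j\le n}(1+a_j)&=\binom{n+2}2\prod_{j\le n}\Big(1+\frac{2(e^{\theta(j-1)}-1)}{j+2}\Big)
\sim\frac{n^2}2\exp\Big[2\int_0^t\frac{e^s-1}s\,ds\Big],\\
\sum_{j\le n}\delta_j&=2t\ln n-(4+2\ln2)t-t^2+o(1).
\end{align*}
Since $\theta\mu_n=2t\ln n+(2\gamma-4)t+o(1)$, it follows that
\begin{equation}\label{fixedt}
R_n=\psi(t)/\hpsi(t)+o(1)\quad\text{locally uniformly in }t.
\end{equation}

To go beyond bounded $t$, put $I:=\lceil1/\theta\rceil$ and
\[
\eta_n:=\theta/a_n=\tfrac12te^{\theta-t},\qquad \eps_n:=\theta/p_n=\theta+\eta_n .
\]
We drop the subscript $n$ from $a,p,q,\eps,\eta$, and note that $\eta=\eps q$. The recurrence \eqref{rec} becomes
\begin{equation}\label{Rrec}
R_n=\sum_{0\le i\le(n-1)/2}K_n(i)R_{n-1-i},\qquad K_n(i):=a_nM_i\hM_{n-1-i}/\hM_n .
\end{equation}
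The proof of the proposition rests on comparing $K_n(i)$ with
\[
\pi_n(i):=p_{n-1-i}\prod_{l=n-i}^{n-1}q_l .
\]

\begin{lemma}\label{L:kernel}
If $\theta$ is sufficiently small and $t=\theta n$ is sufficiently large, then, with an absolute constant $C$,
\begin{align}
|K_n(i)-\pi_n(i)|&\le C\eta p\,e^{-pi/4},\qquad0\le i\le I,\label{Ka}\\
\Big|\sum_{i\le I}K_n(i)-1\Big|+\Big|\sum_{i\le I}\pi_n(i)-1\Big|&\le C\eps\eta,\label{Kb}\\
\sum_{i>I}K_n(i)&\le Cq\,e^{-1/(5\eps)}\max_{I\le j\le n/2}R_j.\label{Kc}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge I$ we have $0\le\ln(a_{j+1}/a_j)\le\theta$. So for $n-1-I\le l\le n$ we have $a/3\le a_l\le a$ and $q\le q_l\le\min(3q,q^{1/3})$. Consequently
\begin{equation}\label{pibound}
\pi_n(i)+pq^i\le Cpq\,e^{-pi/3},\qquad1\le i\le I,
\end{equation}
and $1-\sum_{i\le I}\pi_n(i)=\prod_{l=n-1-I}^{n-1}q_l\le Cqe^{-1/(3\eps)}=O(\eps\eta)$.

As functions of $\ln a$, the quantities $\ln p$, $\ln q$ and $\delta$ have derivatives $q$, $-p$ and $-2\theta q^2$. The first two of these give
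\begin{equation}\label{geom}
\big|\ln\big(\pi_n(i)/(pq^i)\big)\big|\le C\eps(1+pi)^2,\qquad 0\le i\le I.
\end{equation}
Since $a_nq_n=p_n$, we have $K_n(i)=\pi_n(i)w(i)$, where $w(i):=M_i\exp(-\sum_{l=n-i}^n\delta_l)$. By \eqref{major} and the derivative of $\delta$, for $i\le I$,
\[
\ln w(i)=\Delta(i)+O(\theta^2i^2),\qquad \Delta(i):=\theta\mu_i-(i+1)\delta_n .
\]
Here $|\Delta(0)|=\delta_n\le2\eta$, and for every $i$
\[
|\Delta(i)|=\big|2\theta(i+1)\ln(p(i+1))+O(\theta(i+1))\big|\le C\eps(1+pi)\ln(2+pi).
\]
For $i\le I$ the last bound holds for $|\ln w(i)|$ too. Since then $pi\le2/\eps$, it is at most $(1+pi)/100$. Together with \eqref{pibound}, this proves \eqref{Ka}.

Expand $w(i)$ to first order and apply \eqref{pibound}--\eqref{geom}, treating $i=0$ separately. This gives
\[
\sum_{i\le I}\pi_n(i)(w(i)-1)=\sum_{i\le I}\pi_n(i)\Delta(i)+O(\eps^2q)=\sum_{i\ge0}pq^i\Delta(i)+O(\eps^2q).
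\]
The last sum is exactly zero, because $\sum_i\mu_iq^i=-2p^{-2}(\ln p+q)$ and $\sum_i(i+1)q^i=p^{-2}$. This proves \eqref{Kb}.

Finally, $\ln(1+a)+\delta$ has derivative $q(a-2\theta q)$ in $\ln a$, and this is positive for $a\ge2\theta$. Every $a_j$ is at least $2\theta$. Hence, for $I<i\le(n-1)/2$, the product $\hM_i\hM_{n-1-i}$ is at most $e^\theta$ times its value at $i-1$. As $R_I\ge c$ by \eqref{fixedt},
\[
\sum_{i>I}K_n(i)\le Cne^{t/2}K_n(I)\max_{I\le j\le n/2}R_j .
\]
Now $K_n(I)\le pq^{I/3}\eps^{-C}$ and $npe^{t/2}=te^{t/2}/\eps\le C/(\eps^2q)$. Also $q^{I/3-2}\le e^{-1/(4\eps)}$ when $I\ge24$. These bounds give \eqref{Kc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mgf}]
We first bound $R_n$ above and below, by a comparison argument in the spirit of \cite{Jan,FH}. Let $s_n:=\theta\sum_{l\ge n}\eta_l=O(te^{-t})$. By \eqref{Ka} and the bound $\pi_n(i)\ge pq^i/3$,
\begin{equation}\label{drift}
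\sum_{i\le I}K_n(i)(s_{n-1-i}-s_n)\ge\theta\eta\sum_{i\le I}(i+1)K_n(i)\ge c\eps\eta .
\end{equation}
Choose in turn a large constant $A$, a large $T$, and a small $\theta_0$, and let $\theta\le\theta_0$. By \eqref{fixedt} and \eqref{FHbound},
\[
B_0\le R_j\le B_1:=e^{CT}\qquad\text{for }I\le j\le T/\theta,
\]
with $B_0=B_0(T)>0$. We may assume that $As_j\le\frac12$ for $j\ge T/(3\theta)$. For $n\ge T/\theta$ we have $\eps\le\theta_0+Te^{-T}$. We may therefore also assume that the right side of \eqref{Kc} is at most $\eps\eta$ whenever the maximum there is at most $2B_1$.

We claim that
\[
\tfrac12B_0(1+As_n)\le R_n\le2B_1(1-As_n),\qquad n\ge T/(3\theta).
\]
This is clear for $n\le T/\theta$. For larger $n$, induction with \eqref{Rrec}, \eqref{Kb} and \eqref{drift} gives
\[
\tfrac12B_0\big[1+As_n+(cA-C)\eps\eta\big]\le R_n\le2B_1\big[1-As_n-(cA-C)\eps\eta\big],
\]
where $c$ and $C$ are absolute. The claim follows from the choice of $A$. Thus
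\begin{equation}\label{Rbdd}
R_n\asymp1\qquad(n\ge I,\ \theta\le\theta_0).
\end{equation}

To prove convergence, define $\bR_I:=R_I$ and $\bR_{n+1}:=p_nR_n+q_n\bR_n$, and put $d_n:=R_n-\bR_n$. Then $\bR_{n+1}-\bR_n=p_nd_n$. For large $t$ we have $\bR_n=\sum_{i\le I}\pi_n(i)R_{n-1-i}+O(\eps\eta)$, so Lemma~\ref{L:kernel} gives
\begin{equation}\label{dn}
d_n=\sum_{i\le I}[K_n(i)-\pi_n(i)]\,(R_{n-1-i}-\bR_n)+O(\eps\eta).
\end{equation}
By \eqref{Ka} and \eqref{Rbdd}, $d_n=O(\eta_n)$. Hence, for $i\le I$,
\[
R_{n-1-i}-\bR_n=d_{n-1-i}-\sum_{l=n-1-i}^{n-1}p_ld_l=O(\eta(1+pi)).
\]
Substituting this in \eqref{dn} improves the estimate to $d_n=O(\eps\eta)$. So $\bR_{n+1}-\bR_n=O(\theta\eta_n)$. Summing, we find for all large $t_0$ that
\[
|R_n-R_{n'}|\le Ct_0e^{-t_0}\qquad(n,n'\ge t_0/\theta,\ \theta\le\theta_0).
\]
Both assertions now follow from \eqref{fixedt} and \eqref{Rbdd}.
\end{proof}

\subsection{The tilted characteristic function}

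In the rest of this section $\theta\to0$ and $\theta n\to\infty$. Define
\begin{equation}\label{mdef}
m:=\max\{j\le n:a_j\le1\},\qquad\tau:=\theta m,\qquad x:=a_m/\theta\sim2e^\tau/\tau .
\end{equation}
Then $\tau\to\infty$, $x\to\infty$ and $\theta x\le1$. If $m<n$, then $\theta x\to1$ and $q_j\le Ce^{-\theta(j-m)/2}$ for $j\ge m$. Summing separately over $j\le m$ and $j>m$ gives
\begin{equation}\label{sums}
\sum_{j\le n}(j-1)^rp_jq_j\asymp m^rx\quad(r=2,3),\qquad\sum_{m<j\le n}q_j=O(x).
\end{equation}
In particular $\sigma\asymp m\sqrt x$.

\begin{lemma}\label{L:spine}
For $|\xi|\le\theta\sqrt x$ we eventually have $|\phi_n|\le e^{-c\sigma^2\xi^2}+e^{-x^{1/9}}$.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil1/p_m\rceil\asymp1/(\theta x)$. By \eqref{Rbdd}, $P_j(i)\asymp K_j(i)$ for $j\ge m-2I$. So Lemma~\ref{L:kernel} and \eqref{pibound} give
\begin{align}
P_j(i)&\ge c/\ell &&(m-2I\le j\le m,\ 0\le i\le2\ell),\label{Plow}\\
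\sum_{i\ge s}P_j(i)&\le Cq_je^{-cs/\ell} &&(m-2I\le j\le n,\ 1\le s\le I).\label{Ptail}
\end{align}

We choose an integer interval $U\subset V:=[m-I,m]$ and a number $g\in(0,1]$ such that $|e^{\ii\xi j}-1|^2\ge g$ on $U$. If $0<|\xi|\le1/m$, take $U=V$ and $g=\xi^2m^2/4$; then $g|U|/\ell\asymp\sigma^2\xi^2$. If $|\xi|>1/m$, put $\lambda:=\min(1,|\xi|/\theta)\ge1/\tau$. The real interval $\xi V$ contains an interval of length $\lambda/4$ at distance at least $\lambda/4$ from $2\pi\mathbb Z$. So we may take $|U|\ge c/(\theta\sqrt x)$ and $g=c/\tau^2$. In both cases
\[
|U|/\ell\ge c\sqrt x\qquad\text{and}\qquad|\xi|\ell=o(\sqrt g).
\]

For $j\in U$, expand $\phi_j$ by \eqref{phirec}. In the terms with $i\le\ell$, expand the factor belonging to the larger sublist once more. For $j\notin U$, expand only once. Taking absolute values gives $|\phi_j|\le\sum_{j'}Q(j,j')|\phi_{j'}|$, where $Q$ is the Markov kernel that makes these one or two steps.

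For $j\in U$ there is cancellation. Fix $i\in(\ell,2\ell]$ and consider the coefficient of $e^{\ii\xi(j-1)}\phi_{j-1-i}$. By \eqref{Plow} it contains $\phi_i$ with weight at least $c/\ell$. For each $0\le i_1\le\ell$, with $i_2:=i-1-i_1$, it also contains $e^{\ii\xi(j-2-i_1)}\phi_{i_1}\phi_{i_2}$ with weight at least $c/\ell^2$. By \eqref{major}, $\phi_r=e^{\ii\xi\mu_r}+O(|\xi|\ell)$ for $r\le2\ell$. Since $\mu_i-\mu_{i_1}-\mu_{i_2}=O(\ell)$,
\[
\big|\phi_i-e^{\ii\xi(j-2-i_1)}\phi_{i_1}\phi_{i_2}\big|\ge|e^{\ii\xi j}-1|-C|\xi|\ell\ge\tfrac12\sqrt g .
\]
Numbers $\zeta,\zeta'$ in the closed unit disc satisfy $|\zeta+\zeta'|\le2-\frac14|\zeta-\zeta'|^2$. Pairing equal weights of order $\ell^{-2}$, we may therefore reduce $Q(j,j-1-i)$ by $cg/\ell$ for each such $i$. Regard the missing mass as killing. Then $|\phi_n|$ is at most the probability that the chain started at $n$ passes below $U$ alive, and each visit to $U$ kills it with probability at least $cg$.

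Call a transition \emph{long} if its displacement $S$ exceeds $\ell x^{1/8}$. By \eqref{Plow} the expected number of visits to $V$ is $O(I/\ell)=O(x)$. By \eqref{Ptail} and \eqref{sums}, a long transition from $[m-I,n]$ therefore occurs with probability $O(x\exp(-cx^{1/8}))$. If none occurs, the chain enters $U$ in its upper half. For a small constant $\kappa>0$, \eqref{Ptail} shows that each transition from $U$ satisfies
\[
\EE\big[e^{\kappa gS/\ell};\ \text{alive and not long}\big]\le1-cg+C\kappa g\le1 .
\]
By optional stopping, the probability of crossing the lower half of $U$ alive and without a long transition is at most $\exp(-cg|U|/\ell)$. This is at most $e^{-c\sigma^2\xi^2}$ in the first case and $\exp(-c\sqrt x/\tau^2)$ in the second. Since $\tau\sim\ln x$, the lemma follows.
\end{proof}

\subsection{Proof of the right-tail formulas}

\begin{proof}[Proof of Theorem~\ref{T:main}(a), and of \eqref{logconc} in the right tail]
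For $0\le\theta\le A/n$ the left side of \eqref{saddleR} is at most $\mu_n+O_A(n)$. For every $\theta>0$ it is at least $\binom n2-\sum_{j\ge2}j^2e^{-\theta(j-1)}$. So a solution exists, and all solutions satisfy $\theta n\to\infty$ and $\theta\to0$.

Differentiation gives
\begin{align*}
(\ln\hM_n)'&=k+\theta^{-1}+(n-1)q_n-2\sum_jq_j-2\theta\sum_j(j-1)q_j^2,\\
(\ln\hM_n)''&=\sum_j(j-1)^2p_jq_j(1+4\theta q_j)-4\sum_j(j-1)q_j^2-\theta^{-2}-(n-1)^2p_nq_n ,
\end{align*}
where the first line uses \eqref{saddleR} and the second holds at every argument. The first line is $k+O(m\tau)=k+o(\sigma)$. The negative terms in the second are $O(m^2)$. This estimate and the upper bounds in \eqref{sums} for $r=2,3$ persist when $\theta$ changes by at most $1/m$, because $a_j$ then changes by a factor of at most $e^{j/m}$. Hence $(\ln\hM_n)''\sim\sigma^2$ within distance $O(1/\sigma)$ of $\theta$. By Proposition~\ref{P:mgf},
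\[
\EE_\theta\,e^{s(X_n-k)/\sigma}\to e^{s^2/2}\qquad(s\in\mathbb R),
\]
so $(X_n-k)/\sigma$ is asymptotically standard normal under $\PP_\theta$.

Since $\theta\sigma\asymp\tau\sqrt x$, Lemmas~\ref{L:spine} and~\ref{L:decay}(b) show that
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\int_{A/\sigma\le|\xi|\le\pi}(1+\sigma^2\xi^2)\,|\phi_n|\,\sigma\,d\xi=0 .
\]
Fourier inversion now gives, uniformly in the integer $l$,
\[
\sqrt{2\pi}\,\sigma\,\PP_\theta(X_n=k+l)=e^{-l^2/(2\sigma^2)}+o(1).
\]
We have $\PP(X_n=k+l)=M_n(\theta)e^{-\theta(k+l)}\PP_\theta(X_n=k+l)$. Taking $l=0$ gives the first formula. Summing over $l\ge0$ gives the second, since $\theta\to0$ and $\theta\sigma\to\infty$.

Insert the factor $2\cos\xi-2$ in the inversion integral. The second difference of $\PP_\theta(X_n=\cdot)$ at $k$ is then seen to be asymptotic to $-1/(\sqrt{2\pi}\sigma^3)$. It is therefore negative, which implies \eqref{logconc} for $\PP_\theta$ and hence for $\PP$.
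\end{proof}

\section{Proof of the main Theorem~\ref{T:main}: the left tail}\label{S:left}

Here we randomize $n$ as well as tilting the cost. Notation local to Section~\ref{S:right} is no longer in force.

The binary tree of a run has $N=n+1$ external nodes, whose depths add up to $L=X_n+2n$. The depths $d$ satisfy $\sum2^{-d}=1$, and $d\ge l+1-2^{l-d}$ for integer $l$. Hence
\begin{equation}\label{kraft}
L\ge N\log_2N\qquad\text{and}\qquad L\ge(l+1)N-2^l\quad(l\in\mathbb Z).
\end{equation}
A balanced tree attains the second bound when $2^{l-1}\le N\le2^l$. By the first bound, the series $G$ of \eqref{Gdef} is holomorphic for $y\in\mathbb C$ and $\operatorname{Re}\beta>0$.

A subscript ``$-$'' denotes evaluation at $(y-\beta,\beta)$, and a prime denotes $\partial/\partial y$. We suppress $\beta$ when it is fixed. The recurrence \eqref{rec} says that
\begin{equation}\label{ode}
G'-G=G_-^2 .
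\end{equation}
Retarded equations of this form also arise in Drmota's work \cite{Drm} on the height of binary search trees. Put
\[
\nu:=G'/G-1=G_-^2/G,\qquad D:=2\nu_-+1-\nu .
\]
Wherever these functions are defined, \eqref{ode} gives
\begin{equation}\label{logistic}
\nu'=\nu D,\qquad D'=2\nu_-D_--\nu D .
\end{equation}
For real $(y,\beta)$, let $\PP_{y}$ be the law of $(N,L)$ obtained by normalizing the terms of the series $G(y,\beta)$. Under it, $N-1$ has mean $\nu$ and variance $\nu D$. So $\nu$ increases in $y$, and $\nu\le2\nu_-+1$.

\subsection{Asymptotics for the bivariate generating function}

For real $(y,\beta)$ define
\[
b:=\min(\beta,1),\qquad u:=y/\beta-2\ln(1/b).
\]
We call $u$ the \emph{level}. The shift $y\mapsto y+\beta$ raises it by~$1$. To the point $(y,\beta)$ we attach affine coordinates $W=(W_1,W_2)$ for $(N,L)$ and weights $\omega=(\omega_1,\omega_2)$.

\emph{Case I: $\beta\le1$.} Let $W:=(N,\,L-yN/\beta)$ and $\omega:=(\beta^{-2},\beta^{-2})$.

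\emph{Case II: $\beta>1$.} Let $h:=\lfloor u\rfloor-1$ and
\begin{align*}
W&:=\big(L-(h+2)N+2^{h+1},\ L-(h+1)N+2^h\big),\\
\omega&:=\big(e^{(h+1)\beta-y},\ e^{y-(h+2)\beta}\big).
\end{align*}
Then $\omega$ lies in the compact set $\cK:=\{\omega\in[0,1]^2:\omega_1\omega_2\le e^{-1}\}$. For $h\ge1$,
\begin{equation}\label{Gh}
G(y,\beta)=e^{2^h(y-h\beta)}G_h(\omega),\qquad\nu=G_{h-1}(\omega)^2/G_h(\omega),
\end{equation}
where $G_h$ is the series $G$ with $e^{yN-\beta L}$ replaced by $\omega_1^{W_1}\omega_2^{W_2}$. By \eqref{kraft}, $G_h$ is a power series. It has nonnegative coefficients and converges for $|\omega_1\omega_2|<1$. The coefficients of $1$, $\omega_1$ and $\omega_2$ are positive, as balanced trees with $N=2^h$, $2^h-1$ and $2^h+1$ show.

In both cases, for $z\in\mathbb C^2$ define $(y_z,\beta_z)$ by requiring that $y_zN-\beta_zL$ and $yN-\beta L+z\cdot W$ differ by a constant. The map $z\mapsto(y_z,\beta_z)$ is affine with determinant $\pm1$. Replacing $y$ by $y+\beta$ leaves $\omega$ and $\beta_z$ unchanged and replaces $y_z$ by $y_z+\beta_z$.

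\begin{proposition}\label{P:G}
There is $\rho>0$ such that the following holds for all real $(y,\beta)$, at the points $(y_z,\beta_z)$ with $|z_1|,|z_2|\le\rho b$. The limit $\Lambda$ exists and is holomorphic, $b|\Lambda_y|\asymp2^u$, and
\begin{equation}\label{Gasy}
\nu\sim\Lambda_y,\qquad G\sim4\Lambda_ye^{\Lambda}\qquad\text{as }u\to\infty,\text{ uniformly in $\beta$ and $z$}.
\end{equation}
In Case I, $|\Lambda|\le C2^u$. In Case II,
\[
\Lambda(y_z,\beta_z)=2^h\big[y_z-h\beta_z+\widetilde\Lambda(\omega_1e^{z_1},\omega_2e^{z_2})\big],
\]
where $\widetilde\Lambda$ is a fixed function, holomorphic in a complex neighborhood of $\cK$.
\end{proposition}

The limit $\Lambda$ is analogous to the one used by Flajolet and Odlyzko \cite{FO} for iterated polynomials. Since \eqref{ode} is not an iteration, the main task is to exclude complex zeros of $G$. This takes three lemmas.

\begin{lemma}\label{L:base}
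{\rm(a)} In Case I, uniformly for bounded $u$, we have $\EE_y e^{c\beta(|W_1|+|W_2|)}\le C$ and $G\asymp1/\beta$. Also $\PP_y(N=r)\le C\beta$ for all $r$, and $\PP_y(N=r)\ge c\beta$ for $1\le r\le8/\beta$.

{\rm(b)} As $u\to\infty$ we have $b\nu\to\infty$, uniformly in $\beta>0$.
\end{lemma}

\begin{proof}
In Case I put $t:=\beta N$ and $Y:=\beta L-2t\ln(1/\beta)$. Then $yN-\beta L=ut-Y=-\beta W_2$. For fixed $N$ the untilted mean of $Y$ is $2t\ln t+O(t)$. So \eqref{major} and \eqref{Jbound} give, for $\frac12\le\lambda\le\frac32$,
\[
\exp(-2\lambda t\ln t-Ct)\le\EE e^{-\lambda Y}\le C\exp(-\lambda t\log_2t+Ct).
\]
Multiplying by $e^{ut}$ and summing over $t\in\{\beta,2\beta,\dots\}$ proves (a).

For any $A>0$, the terms with $A\le t\le A+1$ show that $\beta G\ge c(A)e^{Au}$ for $u\ge0$. Since $\ln G$ is convex in $u$, we get $\beta(\nu+1)\ge A-C(A)/u$. In Case II, the perfect tree with $N=2^l$ gives $G\ge c(l)e^{2^l(y-l\beta)}$, while $G(0,\beta)\le G(0,1)$. Convexity now gives $\nu+1\ge2^l-C(l)/u$. This proves (b).
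\end{proof}

\begin{lemma}\label{L:conc}
As $u\to\infty$ we have $\max_{[y-\beta,y]}D=o(\nu(y-\beta))$, uniformly in $\beta>0$.
\end{lemma}

\begin{proof}
Since $\nu$ is increasing,
\[
\EE_y\exp\big(\pm\tfrac\beta2[N-1-\nu(y\pm\tfrac\beta2)]\big)\le1 .
\]
With $A:=\nu(y-\frac\beta2)$ we have $\nu(y+\frac\beta2)\le2A+1$. So $N-1$ is within $L^2$-distance $O(1/b)$ of a variable with values in $[A,2A]$. Such a variable, if its mean is $\mu$, has variance at most $(2A-\mu)(\mu-A)\le\mu^2/8$. By Lemma~\ref{L:base}(b), it follows that $D/\nu\le\frac18+o(1)$.

Thus above some fixed level we have $D\le\nu/5$ and $2\nu_-\le\frac65\nu$. By \eqref{logistic}, $D'\le\nu(\frac65D_--D)$ there. From one interval of length $\beta$ to the next, the maximum of $D$ therefore grows by a factor of at most $\frac65$, while $\nu$ grows by a factor of at least $\frac53$.
\end{proof}

Fix an integer $u_*\ge5$ so large that, for all $\beta$ and all $u\ge u_*$,
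\begin{equation}\label{ustar}
b\,\nu(y-2\beta)\ge7,\qquad1+\max_{[y-\beta,y]}D\le\nu(y-\beta)/400 .
\end{equation}

\begin{lemma}\label{L:stable}
Let $\beta$ be complex, and let $\chi:[-2,\infty)\to\mathbb C$ be a piecewise linear path with $|\arg(d\chi/ds)|\le\frac1{10}$ and $\chi(s+1)=\chi(s)+\beta$. Write $\nu[s]:=\nu(\chi(s),\beta)$, and similarly for $G$ and $D$. Suppose that $G[s]\ne0$ on $[-2,0]$. Suppose also that, for some $K\ge1$ and all $s\in[-1,0]$,
\[
|\arg\nu[s]|\le\tfrac1{10},\qquad|D[s]|\le K,\qquad|\nu[s]|\ge200K .
\]
Then $G$ has no zero on the path, and for $s\in[-1,0]$ and $j\ge0$,
\begin{equation}\label{stable}
|D[s+j]|\le K_j:=(\tfrac32)^jK,\qquad\big|2^{-j}\nu[s+j]-\nu[s]\big|\le6K .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$. Follow the path over $[j-1,j]$ for as long as $G\neq0$ and $|D|\le K_j$. At the start, $|D|\le K_{j-1}$. The identity $\nu=2\nu_-+1-D$ gives the second bound in \eqref{stable}, since $\sum_{i\ge1}2^{-i}\cdot2K_i=6K$. So $G'/G$ stays bounded, and $G$ cannot reach zero. It also follows that $|\arg\nu|\le0.15$ and $2|\nu_-|\le1.07|\nu|$. By \eqref{logistic}, wherever $D\ne0$,
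\[
\frac{d|D|}{ds}\le\Big|\frac{d\chi}{ds}\Big|\,|\nu|\,\big(1.07K_{j-1}-|D|\cos\tfrac14\big).
\]
The right side is negative when $|D|\ge1.2K_{j-1}$. Hence $|D|$ never reaches $K_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:G}]
Take a real point $(y,\beta)$ of level $u\in[u_*,u_*+1]$. Consider a path as in Lemma~\ref{L:stable}, with period $\beta_z$ and with $\chi(0)=y_z$. Suppose that
\begin{equation}\label{close}
G[s]\ne0\quad\text{and}\quad\big|\nu[s]/\nu(y+s\beta,\beta)-1\big|\le10^{-4}\qquad(-2\le s\le0).
\end{equation}
By \eqref{ustar} and the bound $\nu(y)\le3\nu(y-\beta)$, the lemma then applies with $K=\nu(y-\beta)/300$. We construct such a path in each case.

In Case I take $\chi(s)=y_z+s\beta_z$. If $|z_i|\le\rho\beta$, Lemma~\ref{L:base}(a) and \eqref{ustar} show that $G[s]$ and $\nu[s]$ differ from their values at $z=0$ by factors $1+O(\rho)$ for $s\in[-2,0]$. So \eqref{close} holds for small $\rho$.

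In Case II we must allow any argument for a small coordinate of $\omega$, so we bend the path. Put $h_*:=u_*-1$. Let $\omega\in\cK$ have coordinates $\omega_i=e^{-\ell_i}>0$, so that $\beta=\ell_1+\ell_2\ge1$ and $y=(h_*+1)\beta+\ell_1$. Let $|z_i|\le\delta(1+\ell_i)$, with $\delta$ small. Define $\zeta$ to be linear on $[0,\ell_1]$ and on $[\ell_1,\beta]$, with
\[
\zeta(0)=\begin{cases}z_1/(1+\ell_1)&\text{if }\ell_1\le\ell_2,\\-z_2/(1+\ell_2)&\text{otherwise,}\end{cases}
\qquad\zeta(\ell_1)=z_1,\qquad\zeta(\beta)=\zeta(0)+z_1+z_2 .
\]
Then $|\zeta(0)|\le\delta$, and both slopes have modulus at most $5\delta$. Since $\beta_z=\beta-z_1-z_2$, the arcs
\[
r\mapsto(h+1)\beta_z+r-\zeta(r),\qquad0\le r\le\beta,\quad h\in\mathbb Z,
\]
join to form a path of period $\beta_z$. Parametrize it by $s=h-h_*+(r-\ell_1)/\beta$, so that $\chi(0)=y_z$. On arc $h$, the argument of $G_h$ in \eqref{Gh} is
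\[
\big(e^{-r+\zeta(r)},\ e^{-(\beta-r)+z_1+z_2-\zeta(r)}\big).
\]
We have $|\zeta(r)|\le5\delta(1+r)$ and $|z_1+z_2-\zeta(r)|\le5\delta(1+\beta-r)$. So this point is within $O(\delta)$ of $(e^{-r},e^{r-\beta})\in\cK$, uniformly in $\beta$. Condition \eqref{close} involves only finitely many of the functions $G_h$, and each is positive on $\cK$ and continuous near it. Hence \eqref{close} holds for a small fixed $\delta$.

The points $(\omega_1e^{z_1},\omega_2e^{z_2})$ so obtained cover a complex neighborhood of $\cK$, apart from the coordinate axes. Indeed, let $v$ be off the axes and within $\rho_1$ of $v^0\in\cK$, with $\rho_1$ small. Take $\omega_i=v_i^0$ if $v_i^0\ge\sqrt{\rho_1}$, and $\omega_i=|v_i|$ otherwise. In the first case $|z_i|\le2\sqrt{\rho_1}$, and in the second $|z_i|\le\pi\le\delta\ell_i$. Off the axes, \eqref{stable} gives $|G_h|\ge c2^{-h}|G_{h-1}|^2$ for $h>h_*$. By continuity and induction, $G_h$ has no zero on the part of the axes in this neighborhood either. The estimates for $\nu$ extend there by continuity.

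In both cases, put $\nu_j:=\nu(y_z+j\beta_z,\beta_z)$. By \eqref{stable}, $2^{-j}\nu_j$ stays within $3\%$ of $\nu_0$, where $b|\nu_0|\asymp1$. It converges uniformly, with relative error $O((3/4)^j)$. Iterating $\ln G=2\ln G_--\ln\nu$ shows that the limit $\Lambda$ exists and that
\begin{equation}\label{series}
\Lambda(y_z,\beta_z)=\ln G(y_z,\beta_z)-\sum_{j\ge1}2^{-j}\ln\nu(y_z+j\beta_z,\beta_z).
\end{equation}
The convergence is uniform, so $\Lambda$ is holomorphic and $\Lambda_y=\lim2^{-j}\nu_j$. In Case I the terms $\ln(1/\beta)$ cancel in \eqref{series}, leaving $\Lambda=O(1)$. In Case II, \eqref{series} and \eqref{Gh} give the stated form, with $\widetilde\Lambda=\lim2^{-h}\ln G_h$. The relation $\Lambda=2\Lambda_-$ extends these conclusions to all levels.

Finally, \eqref{series} holds at every level above $u_*$. As $u\to\infty$, the $j$th logarithm in the sum is $\ln(2^j\Lambda_y)+o(1)$, uniformly in $j$. Since $\sum j2^{-j}=2$, we obtain \eqref{Gasy}.
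\end{proof}

\subsection{The bivariate characteristic function}

Let $\Phi_y(\xi):=\EE_ye^{\ii\xi\cdot W}$, where $W$ is attached to $(y,\beta)$, and let $\|\xi\|^2:=\omega_1\xi_1^2+\omega_2\xi_2^2$.

\begin{lemma}\label{L:torus}
For $u\ge u_*$ and $\xi\in[-\pi,\pi]^2$,
\[
|\Phi_y(\xi)|\le\exp\big[-c\,2^u\min(1,\|\xi\|^2)\big].
\]
\end{lemma}

\begin{proof}
Let $y_0$ have level in $[u_*,u_*+1)$, and let $W^{(j)}$ be attached to $y_0+j\beta$. For $0\le s\le b$ put
\[
f_j(s):=\EE_{y_0+j\beta-b+s}\exp\big(\ii\xi\cdot W^{(j)}\big).
\]
We first show that $|f_0(s)|\le e^{-\kappa}$, where $\kappa:=c\min(1,\|\xi\|^2)\le1$.

In Case II the values $(0,0)$, $(1,0)$, $(0,1)$ of $W^{(0)}$ have probabilities at least $c$, $c\omega_1$, $c\omega_2$, and this suffices.

In Case I put $d(\xi):=(1-|f_0(s)|^2)^{1/2}$. Up to a constant factor, $d(\xi)$ is the $L^2$-norm of $e^{\ii\xi\cdot\widetilde W}-1$, where $\widetilde W$ is the difference of two independent copies of $W^{(0)}$. So $d$ is even and subadditive. Lemma~\ref{L:base}(a) gives
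\[
d(\xi_1,0)\ge c\min(1,|\xi_1|/\beta),\qquad d(0,\xi_2)\le C\min(1,|\xi_2|/\beta).
\]
Condition on $N$, and use Lemma~\ref{L:decay}(a) when $4/\beta\le N\le8/\beta$. This gives $d(\xi)\ge c\min(1,|\xi_2|/\beta)$. Hence also $d(\xi_1,0)\le d(\xi)+d(0,\xi_2)\le Cd(\xi)$, and the bound on $f_0$ follows.

Equation \eqref{ode}, at complex arguments, gives
\[
df_j/ds=\nu\,(f_{j-1}^2-f_j),
\]
with $\nu$ evaluated at the real point $y_0+j\beta-b+s$. By \eqref{ustar}, and by \eqref{stable} for the real path, $b\nu\ge3\cdot2^j$ here. Let
\[
B_j(s):=\exp\big(\kappa[\tfrac12(2^j-1)-2^js/b]\big).
\]
Then $B_0\ge|f_0|$, $B_j(0)\ge1$ and $B_{j-1}^2=e^{-\kappa/2}B_j$. Since $1-e^{-\kappa/2}\ge\kappa/3$, we have $dB_j/ds\ge\nu(B_{j-1}^2-B_j)$. By comparison and induction, $|f_j|\le B_j$ for all $j$. Take $s=b$.
\end{proof}

\subsection{Proof of the left-tail formulas}

\begin{proof}[Proof of Theorem~\ref{T:main}(b), and of \eqref{logconc} in the left tail]
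\ \\
\emph{The Hessian.} Put $\sigma_i^2:=2^u\omega_i$ and
\[
\Psi(z):=\begin{cases}\Lambda(y_z,\beta_z)-\Lambda(y,\beta)&\text{in Case I},\\
2^h\big[\widetilde\Lambda(\omega_1e^{z_1},\omega_2e^{z_2})-\widetilde\Lambda(\omega)\big]&\text{in Case II}.\end{cases}
\]
The gradient $w:=\nabla\Psi(0)$ is the value of $W$ at $(N,L)=(\Lambda_y,-\Lambda_\beta)$. The matrix $H:=\nabla^2\Psi(0)$ is congruent to $\nabla^2\Lambda$ and has the same determinant. For real $\xi$ with $|\xi_i|\le\rho b/2$, Proposition~\ref{P:G} and Cauchy's estimates give
\begin{equation}\label{taylor}
\Psi(\ii\xi)=\ii\xi\cdot w-\tfrac12\xi^{T}H\xi+O\Big(\sum_i\sigma_i^2|\xi_i|^3/b\Big),\qquad w_i=O(b\sigma_i^2),
\end{equation}
and $\xi^TH\xi\le C\sum_i\sigma_i^2\xi_i^2$. In Case II this uses holomorphy of $\widetilde\Lambda$ across the axes: every derivative involving $z_i$ carries a factor $\omega_i$.

Apply Lemma~\ref{L:torus} at $y+j\beta$, take logarithms, divide by $2^j$, and let $j\to\infty$. This gives $\operatorname{Re}\Psi(\ii\xi)\le-c2^u\|\xi\|^2$ for small $\xi$. Hence
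\begin{equation}\label{hess}
\xi^TH\xi\asymp\sigma_1^2\xi_1^2+\sigma_2^2\xi_2^2 .
\end{equation}
So $\nabla^2\Lambda$ is positive definite, and \eqref{saddleL} has at most one solution.

\smallskip\noindent
\emph{The saddle point.} The function $\Lambda_y$ is positive, increases strictly in $y$, and doubles under the shift. So for each $\beta$ there is a unique $y$ with $\Lambda_y=n+1$. It depends continuously on $\beta$, and $2^u\asymp bn$. Let $L(\beta):=-\Lambda_\beta$ at this point. The bound on $w_2$ in \eqref{taylor} gives $L(\beta)/(n+1)=y/\beta+O(1)$ in both cases; that is,
\begin{equation}\label{Lbeta}
L(\beta)/(n+1)=2\ln n-\Gamma^{-1}\ln(bn)+O(1).
\end{equation}
In Case II, \eqref{kraft} and \eqref{taylor} also give
\begin{equation}\label{Lmin}
L(\beta)-(\kmin+2n)\le\min(w_1,w_2)\le C\min(\sigma_1^2,\sigma_2^2)\le Cne^{-\beta/2}.
\end{equation}
Letting $\beta\to0$ in \eqref{Lbeta} and $\beta\to\infty$ in \eqref{Lmin}, we see that $L(\beta)=k+2n$ has a solution. At this solution,
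\begin{equation}\label{level}
2^u\asymp bn\asymp\exp[\Gamma(\mu_n-k)/n]\to\infty .
\end{equation}
Moreover $b\sigma_i\to\infty$ for $i=1,2$. In Case I this follows from \eqref{level}, and in Case II from \eqref{Lmin} and $k-\kmin\to\infty$.

\smallskip\noindent
\emph{Inversion.} To gain integrability, let $\PP^*$ be $\PP_y$ biased by $(N-1)(N-2)$. By Lemma~\ref{L:conc} and \eqref{Gasy}, the mean of this weight is $\nu^2+\nu D-\nu\sim n^2$. So on $\{N=n+1\}$ the two laws differ by a factor $1+o(1)$ that does not depend on $L$. From \eqref{ode},
\[
(\partial_y-2)(\partial_y-1)G(y)=2G(y-\beta)\,G(y-2\beta)^2 .
\]
Thus $W$ has characteristic function $\Phi^*=\Phi_{y-\beta}\Phi_{y-2\beta}^2$ under $\PP^*$. By \eqref{Gasy} and \eqref{taylor},
\begin{equation}\label{clt}
e^{-\ii\xi\cdot w}\Phi^*(\xi)=e^{-\xi^TH\xi/2}+o(1)\qquad\text{when }\xi_i=O(1/\sigma_i).
\end{equation}
Here the prefactors $\Lambda_y$ contribute $1+o(1)$, by Cauchy's estimate, because $\xi=o(b)$.

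Lemma~\ref{L:torus} gives $|\Phi^*|\le\exp(-c\sum_i\sigma_i^2\xi_i^2)$ on all of $[-\pi,\pi]^2$ in Case II, and on $\{\|\xi\|\le1\}$ in Case I. To handle the rest of Case I, we note that for $u\ge u_*$
\begin{equation}\label{atom}
\max_r\PP_y(N=r)\le\beta e^{Cu^2}.
\end{equation}
If $r-1\le1/\beta$, this holds by Lemma~\ref{L:base}(a), because $\partial_y\ln\PP_y(N=r)=r-1-\nu<0$ above level $u_*$. Otherwise \eqref{ode} gives $(r-1)\PP_y(N=r)\le\nu\max_{r'}\PP_{y-\beta}(N=r')$. Since $\beta\nu\le C2^u$, induction on the level proves \eqref{atom}.

By Parseval's identity and \eqref{atom}, $\int|\Phi_{y-2\beta}|^2\,d\xi_1\le2\pi\beta e^{Cu^2}$ for every $\xi_2$. We bound the factor $\Phi_{y-\beta}$ by Lemma~\ref{L:torus}. The region $\{\|\xi\|>1,\ |\xi_2|\le\beta2^u\}$ therefore contributes at most
\begin{equation}\label{negl}
\beta^2\exp(Cu^2-c2^u)
\end{equation}
to the inversion integral. For $|\xi_2|>\beta2^u$, integrate over $\xi_1$ first. The result has modulus $2\pi\PP^*(N=n+1)\,|\phi_n|$, where $\phi_n$ is taken at $\theta=-\beta$ and frequency $\xi_2$. By Lemma~\ref{L:decay}(b) and \eqref{atom}, this region also contributes at most \eqref{negl}. Both estimates persist if the integrand is multiplied by a function of $\xi_2$ that is bounded by $1+\sigma_2^2\xi_2^2$. The quantity \eqref{negl} is $o(1/(\sigma_1\sigma_2))$.

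Decreasing $L$ by $l$ at fixed $N$ multiplies the integrand by $e^{\ii l\bar\xi}$, where $\bar\xi:=\xi_2$ in Case I and $\bar\xi:=\xi_1+\xi_2$ in Case II. From \eqref{hess}, \eqref{clt} and dominated convergence we conclude that
\[
T(l):=2\pi\sqrt{\det H}\ \PP_y(N=n+1,\ L=k+2n-l)
\]
is bounded uniformly in $l$ and tends to $1$ when $l=O(1/b)$. Now
\[
\PP(X_n=k-l)=G(y,\beta)\,e^{-y(n+1)+\beta(k+2n)}\,\frac{e^{-\beta l}\,T(l)}{2\pi\sqrt{\det H}},
\]
and $G\sim4ne^\Lambda$ by \eqref{Gasy}. Taking $l=0$ gives the first formula of part (b), and summing over $l\ge0$ gives the second.

Finally, insert the factor $2\cos\bar\xi-2$. Let $s^2:=\sigma_2^{-2}$ in Case I and $s^2:=\sigma_1^{-2}+\sigma_2^{-2}$ in Case II. The same estimates give
\[
T(1)-2T(0)+T(-1)=-\frac{\sqrt{\det H}}{2\pi}\int_{\mathbb R^2}\bar\xi^{\,2}e^{-\xi^TH\xi/2}\,d\xi+o(s^2)\le-cs^2 .
\]
This implies \eqref{logconc}.
\end{proof}

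\section{Large deviations for {\tt QuickSort} in closed form}\label{S:LD}

By giving up some precision we can eliminate the saddle-point equations. We do so for quadratic running time and for the left tail.

\begin{theorem}\label{T:LD}
{\rm(a)} For fixed $0<\rho<1$,
\begin{multline*}
\ln\PP\Big(X_n\ge(1-\rho^2)\tbinom n2\Big)\\
=-(1-\rho)n\ln n+\big[(1-\rho)(1+\ln2)+\rho\ln\rho\big]n+O(n/\log n).
\end{multline*}
{\rm(b)} If $x:=(\mu_n-k)/n\to\infty$ and $k-\kmin\to\infty$, then
\[
\PP(X_n\le k)=\exp\big[-e^{\Gamma x+O(1)}\big].
\]
In particular, for fixed $\lambda\in(1/\ln2,\,2)$,
\[
-\ln\PP(X_n\le\lambda n\ln n)\asymp n^{(2-\lambda)\Gamma}.
\]
\end{theorem}

\begin{proof}
(a) Take $k=\lceil(1-\rho^2)\binom n2\rceil$, and let $m$ be as in \eqref{mdef}. If $m=n$, the left side of \eqref{saddleR} would be $O(n/\theta+n\log n)=o(n^2)$. So $m<n$, and $\theta\sim(\ln m)/m$. Equation \eqref{saddleR} now reads $k=\sum_{m<j\le n}(j-1)+O(m/\theta)$, which gives $m=\rho n+O(1/\theta)$.

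With $r:=\lfloor\rho n\rfloor$ we have $k=\sum_{r<j\le n}(j-1)+O(n)$ and
\[
\sum_{j\le r}\ln(1+a_j)+\sum_{r<j\le n}\ln(1+1/a_j)=O(1/\theta),\qquad\sum_{j\le n}\delta_j=O(\log^2n).
\]
By Theorem~\ref{T:main}(a), the logarithm in question is $\sum_{r<j\le n}\ln(2/j)+O(n/\log n)$. Stirling's formula finishes the proof.

(b) The upper bound is the Chernoff bound from \eqref{major} and \eqref{Jbound}, as noted in \cite{FH}. For the lower bound we use Theorem~\ref{T:main}(b). The exponent there equals $\Lambda+\beta w_2$ in Case I and $2^h\widetilde\Lambda(\omega)-\sum_iw_i\ln\omega_i$ in Case II. By Proposition~\ref{P:G} and \eqref{taylor}, both are $O(2^u)$. The remaining factor in $\PP(X_n\le k)$ has order $n/(b\sigma_1\sigma_2)\ge c$. Now apply \eqref{level}.
\end{proof}

\begin{remark}
Since $x$ may grow arbitrarily slowly in Theorem~\ref{T:LD}(b), the same estimate holds for $\PP(Z\le-x)$. This answers the open problem of \cite{FH} for the distribution function.
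\end{remark}

\begin{thebibliography}{99}
\bibitem{BFR} B.~Bollob\'as, J.~A. Fill and O.~Riordan. A local limit theorem for Quicksort key comparisons via multi-round smoothing. arXiv:1701.04365, 2017.
\bibitem{Drm} M.~Drmota. An analytic approach to the height of binary search trees II. \emph{J. ACM} 50 (2003), 333--374.
\bibitem{FHa} J.~A. Fill and W.-C. Hung. On the tails of the limiting QuickSort density. \emph{Electron. Commun. Probab.} 24 (2019), no.~7.
\bibitem{FH} J.~A. Fill and W.-C. Hung. QuickSort: Improved right-tail asymptotics for the limiting distribution, and large deviations. arXiv:1903.07775, 2019.
\bibitem{FJ00} J.~A. Fill and S.~Janson. Smoothness and decay properties of the limiting Quicksort density function. arXiv:math/0005235, 2000.
\bibitem{FJ02} J.~A. Fill and S.~Janson. Quicksort asymptotics. \emph{J. Algorithms} 44 (2002), 4--28.
\bibitem{FO} P.~Flajolet and A.~M. Odlyzko. Limit distributions for coefficients of iterates of polynomials with applications to combinatorial enumerations. \emph{Math. Proc. Cambridge Philos. Soc.} 96 (1984), 237--253.
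\bibitem{Jan} S.~Janson. On the tails of the limiting Quicksort distribution. \emph{Electron. Commun. Probab.} 20 (2015), no.~81.
\bibitem{KS} C.~Knessl and W.~Szpankowski. Quicksort algorithm again revisited. \emph{Discrete Math. Theor. Comput. Sci.} 3 (1999), 43--64.
\bibitem{MH} C.~J.~H. McDiarmid and R.~B. Hayward. Large deviations for Quicksort. \emph{J. Algorithms} 21 (1996), 476--507.
\bibitem{Reg} M.~R\'egnier. A limiting distribution for quicksort. \emph{RAIRO Inform. Th\'eor. Appl.} 23 (1989), 335--343.
\bibitem{Ros} U.~R\"osler. A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.} 25 (1991), 85--100.
\bibitem{Zac} V.~Zacharovas. On the exponential decay of the characteristic function of the quicksort distribution. arXiv:1605.04018, 2016.
\end{thebibliography}

\end{document}
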